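\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\Sone}{\mathsf{S}^1}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Cplx}{\mathsf{C}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\dimA}{\dim_{\mathcal A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\swapnumbers
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Quasicircles and $p$-Variation]{Quasicircles Modulo bi-Lipschitz Maps via $p$-Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herron and Meyer that lists the metric quasicircles, and the bounded turning circles, up to bi-Lipschitz equivalence. Both cases follow from one construction: bisect the curve repeatedly into arcs of equal $p$-variation, and round the resulting numbers. A binary von Koch construction then places each metric quasicircle of Assouad dimension less than two in the plane.
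\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A metric Jordan curve $\Gamma$ is \emph{$C$-bounded turning} if any two of its points $x,y$ are the endpoints of a subarc $\Gamma[x,y]$ with
\begin{equation}\label{E:BT}
  \diam(\Gamma[x,y])\le C\,|x-y|\,. \tag{BT}
\end{equation}
This condition describes both the \emph{planar quasicircles} (images of a circle under quasiconformal self-homeomorphisms of the plane) and, together with a dimension bound, the \emph{metric quasicircles} (quasisymmetric images of a circle). Indeed, Ahlfors \cite{Ahl63} proved the following.
\begin{quote}\em
The planar quasicircles are exactly the bounded turning Jordan curves in the plane.
\end{quote}
The metric counterpart is due to Tukia and V\"ais\"al\"a \cite{TV80}.
\begin{quote}\em
The metric quasicircles are exactly the bounded turning metric Jordan curves of finite Assouad dimension.
\end{quote}
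These two characterizations are the only results from the literature that our proofs use.

Rohde \cite{Roh01} showed that, up to a bi-Lipschitz map of the plane, every planar quasicircle arises from a snowflake construction with two replacement rules. Herron and Meyer \cite{HM12} found a metric version. For each $\sigma\in[1/2,1]$ they defined a family $\mcS_\sigma$ of metric circles, in which the size of a dyadic arc is either $1/2$ or $\sigma$ times the size of its parent; see \S\ref{s:DDF}. These models have since been extended to trees \cite{DV} and used to study Lipschitz functions \cite{FG}. Our purpose is to give a simpler proof of the main result of \cite{HM12}.

\begin{thm*}[Herron--Meyer]
The following hold for each metric Jordan curve $\Gamma$.
\begin{itemize}
\item[(A)] When $\Gamma$ is bounded turning, $\mcS_1$ contains a bi-Lipschitz copy of $\Gamma$.
\item[(B)] When $\Gamma$ is a metric quasicircle and $\alpha:=\dimA(\Gamma)$, the family $\mcS_\sigma$ contains a bi-Lipschitz copy of $\Gamma$ for every $\sigma\in(2^{-1/\alpha},1)$.
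\item[(C)] When $\Gamma$ is a metric quasicircle, some planar quasicircle is bi-Lipschitz equivalent to $\Gamma$ if and only if $\dimA(\Gamma)<2$.
\end{itemize}
\end{thm*}

The proof is quantitative. For a $C$-bounded turning curve it gives, in (A), the bi-Lipschitz constant
\[
  L=4\,C\max\{\diam(\Gamma),\diam(\Gamma)^{-1}\}\,,
\]
which is half of the constant in \cite{HM12}. The constant for (B) appears in \S\ref{s:B}.

\smallskip
The new idea is to measure an arc by its $p$-variation, where $\sigma=2^{-1/p}$. When an arc is cut into two pieces of equal diameter, the pieces can be as large as the arc. For this reason the proof of (B) in \cite{HM12} cuts each arc into $2^m$ pieces of equal diameter, with $m$ large. That requires an equal division theorem, a change of metric, a second class of $2^m$-adic models, and a comparison between the two classes. In contrast, when an arc is cut into two pieces of equal $p$-variation, each piece automatically has between $1/2$ and $\sigma$ times the $p$-variation of the arc. Moreover, $p$-variation is comparable to diameter once $p>\dimA(\Gamma)$. So the Intermediate Value Theorem suffices, and (A) is just the case $p=\infty$ of the same argument. For (C) we embed the dyadic models directly, one generation at a time, and close up the curve with the exponential map. This avoids $4$-adic models. (The resulting curve is not one of Rohde's snowflakes, and we do not revisit the deduction of Rohde's theorem given in \cite{HM12}.)

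Several ingredients are borrowed. The plan of bisecting the curve and following the sizes of the pieces with a diameter function is that of the proof of (A) in \cite{HM12}. So is the use of siblings to see that the pieces shrink, and our Lemma~\ref{L:two} is a simpler substitute for the covering lemma of that paper. The notion of $p$-variation goes back to Wiener \cite{Wie24} and Young \cite{You36}; its properties in Lemma~\ref{L:var}, and its use for reparametrizing paths, are standard \cite[Chapter~5]{FV10}. The binary description of von Koch curves by nested triangles is due to Ces\`aro \cite{Ces05} and Knopp \cite{Kno17}, and nested triangles also underlie the proof of (C) in \cite{HM12}.

Section~\ref{S:Prelims} treats $p$-variation and the bisection. In Section~\ref{S:Dyadics} we recall the models and prove a criterion for bi-Lipschitz equivalence to one of them. The Theorem is proved in Section~\ref{S:Proof}.

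\section{Preliminaries}\label{S:Prelims}

\subsection{Basic Information}\label{s:basic}
Distances are written $|x-y|$. A map is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor in $[L^{-1},L]$. We take $\Sone:=\R/\Z$ and regard maps defined on $\Sone$ as $1$-periodic maps on $\R$. A \emph{parametrization} of a metric Jordan curve $\Gamma$ is a homeomorphism $\gamma\colon\Sone\to\Gamma$.

The \emph{dyadic intervals} of generation $n\ge0$ are the intervals $[k2^{-n},(k+1)2^{-n}]$ with $k\in\Z$. The left and right halves of a dyadic interval $I$ are its \emph{children}, always denoted by $I_0$ and $I_1$.

\subsection{Assouad Dimension}\label{s:dim}
The \emph{Assouad dimension} $\dimA(X)$ of a metric space $X$ is the infimum of the exponents $q>0$ that admit a constant $H\ge1$ such that
\begin{equation}\label{E:dim}
  \parbox{0.8\textwidth}{whenever $0<r\le D$, each subset of $X$ of diameter at most $D$ is covered by at most $H(D/r)^q$ sets of diameter less than $r$.}
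\end{equation}
It is a bi-Lipschitz invariant. A curve has Assouad dimension at least one, since at least $D/r$ sets of diameter less than $r$ are needed to cover a connected set of diameter $D$.

\subsection{Variation}\label{s:var}
Fix $p\in(1,\infty]$ and a parametrization $\gamma$ of a metric Jordan curve $\Gamma$. The \emph{$p$-variation} of $\gamma$ on $[a,b]\subset[0,1]$ is
\[
  v[a,b]:=\sup\,\bigl\|\bigl(|\gamma(t_j)-\gamma(t_{j-1})|\bigr)_{j=1}^n\bigr\|_{\ell^p}\,,
\]
the supremum being over all partitions $a=t_0\le t_1\le\dots\le t_n=b$. Clearly $v[a,b]\ge\diam(\gamma[a,b])$, with equality when $p=\infty$.

\begin{lma}\label{L:var}
For $0\le a\le b\le c\le1$,
\[
  \bigl\|(v[a,b],v[b,c])\bigr\|_{\ell^p}\le v[a,c]\le v[a,b]+v[b,c]\,.
\]
\end{lma}

\begin{proof}
For the first inequality, concatenate partitions of $[a,b]$ and $[b,c]$. For the second, let $(t_j)$ be a partition of $[a,c]$. Then $t_j':=\min\{t_j,b\}$ and $t_j'':=\max\{t_j,b\}$ are partitions of $[a,b]$ and $[b,c]$, and
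\[
  |\gamma(t_j)-\gamma(t_{j-1})|\le|\gamma(t_j')-\gamma(t_{j-1}')|+|\gamma(t_j'')-\gamma(t_{j-1}'')|\,.
\]
Now apply the triangle inequality in $\ell^p$.
\end{proof}

Our construction works whenever there is a constant $K\ge1$ with
\begin{equation}\label{E:V}
  v[a,b]\le K\diam(\gamma[a,b])\quad\text{for all }[a,b]\subset[0,1]\,. \tag{V}
\end{equation}
For $p=\infty$ this holds with $K=1$. For finite $p$ we have the following.

\begin{lma}\label{L:dimvar}
Suppose $\Gamma$ is $C$-bounded turning and satisfies \eqref{E:dim}, and let $q<p<\infty$. Then \eqref{E:V} holds with
\[
  K:=C\,H^{1/q}\Bigl(\sum_{k=1}^\infty k^{-p/q}\Bigr)^{1/p}<\infty\,.
\]
\end{lma}

\begin{proof}
Put $D:=\diam(\gamma[a,b])$ and fix a partition $(t_j)$ of $[a,b]$. Call $\gamma[t_{j-1},t_j]$ a \emph{step}, with initial point $\gamma(t_{j-1})$ and size $|\gamma(t_j)-\gamma(t_{j-1})|$. List the non-zero sizes as $r_1\ge r_2\ge\cdots$, and consider the $k$ steps with sizes $r_1,\dots,r_k$.

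Given two of these steps, each of the two subarcs of $\Gamma$ between their initial points contains one of the two steps, and so has diameter at least $r_k$. By \eqref{E:BT}, the $k$ initial points are at mutual distance at least $r_k/C$. Hence \eqref{E:dim} gives $k\le H(CD/r_k)^q$, that is, $r_k\le CD\,(H/k)^{1/q}$. Summing $p$-th powers over $k$ completes the proof.
\end{proof}

\subsection{Division of Arcs}\label{s:division}
Next we reparametrize so that halving a dyadic interval splits its variation evenly.

\begin{prop}\label{P:bisect}
Suppose $\gamma$ satisfies \eqref{E:V}. Then $\Gamma$ has a parametrization $\varphi$, satisfying \eqref{E:V} with the same $K$, whose $p$-variation $v$ obeys
\begin{equation}\label{E:ratio}
  \tfrac12\,v(I)\le v(I_0)=v(I_1)\le2^{-1/p}\,v(I)
\end{equation}
for every dyadic interval $I\subset[0,1]$.
\end{prop}

\begin{proof}
For now $v$ is the $p$-variation of $\gamma$. Let $0\le a<c\le1$. When $b\in[a,c]$ moves to $b'\in[b,c]$, Lemma~\ref{L:var} shows that $v[a,b]$ and $v[b,c]$ change by at most $v[b,b']\le K\diam(\gamma[b,b'])$. Thus $v[a,b]-v[b,c]$ is continuous in $b$. It is negative at $b=a$ and positive at $b=c$, so some $b\in(a,c)$ \emph{bisects} $[a,c]$, in the sense that $v[a,b]=v[b,c]$.

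Define $h$ on the dyadic rationals in $[0,1]$ recursively. Set $h(0):=0$ and $h(1):=1$, and for each dyadic interval $[s,t]$ let $h((s+t)/2)$ be a point that bisects $[h(s),h(t)]$. Then $h$ is strictly increasing.

We claim that the values of $h$ are dense in $[0,1]$. If not, some non-degenerate closed interval $G$ contains none of them. Then $G$ lies in nested intervals $[0,1]=A_0\supset A_1\supset\cdots$, where $A_{n-1}$ is bisected into $A_n$ and another interval $B_n$. The $B_n$ do not overlap, so their lengths tend to zero, and $v(B_n)\to0$ by \eqref{E:V} and uniform continuity. This contradicts $v(B_n)=v(A_n)\ge v(G)>0$.

So $h$ extends to an increasing homeomorphism of $[0,1]$. Put $\varphi:=\gamma\circ h$. The $p$-variation of $\varphi$ on an interval $I$ is that of $\gamma$ on $h(I)$. This gives \eqref{E:V} for $\varphi$ and the equality in \eqref{E:ratio}. The two inequalities then follow from Lemma~\ref{L:var}.
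\end{proof}

\section{Dyadic Subarcs and Diameter Functions}\label{S:Dyadics}

\subsection{Dyadic Diameter Functions}\label{s:DDF}
We recall the models of \cite{HM12}. A \emph{dyadic arc} is the image in $\Sone$ of a dyadic interval; we use the same letter for both, so functions of dyadic arcs are periodic functions of dyadic intervals. A \emph{dyadic diameter function} with parameter $\sigma\in[1/2,1]$ assigns a number $\Delta(I)$ to each dyadic arc in such a way that
\[
  \Delta(\Sone)=1\,,\qquad \Delta(I_0)=\Delta(I_1)\in\{\tfrac12\Delta(I),\,\sigma\Delta(I)\}\quad\text{for all }I\,,
\]
and the maximum of $\Delta$ over generation $n$ tends to zero as $n\to\infty$. A \emph{chain} for $s,t$ is a finite sequence of dyadic arcs, each meeting the next, whose union contains $s$ and $t$. Set
\[
  d(s,t)=d_\Delta(s,t):=\inf\sum_I\Delta(I)\,,
\]
where the sum is over the arcs of a chain and the infimum is over all chains for $s,t$. Then $d\le1$, and $d$ is a metric; it separates points because $\Delta(I)$ is at least the length of $I$. The family $\mcS_\sigma$ consists of all the spaces $(\Sone,d_\Delta)$ for which $\Delta$ has parameter $\sigma$.

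For any map $F$ of $\Sone$ into a metric space, the triangle inequality along a chain shows that
\begin{equation}\label{E:Lip}
  \diam(F(I))\le M\Delta(I)\ \text{ for all dyadic } I
  \quad\implies\quad |F(s)-F(t)|\le M\,d(s,t)\,.
\end{equation}

\subsection{Dyadic Subarcs}\label{s:DS}
For estimates in the opposite direction, chains of length two are enough.

\begin{lma}\label{L:two}
Let $s<t$ be real numbers with at most one integer in $(s,t)$. There are a point $z\in(s,t)$ and dyadic intervals $I,J$ such that:
\begin{itemize}
\item[(a)] either $z$ is an integer and $[s,t]\subset[z-1,z+1]$, or $z$ is the midpoint of a dyadic interval that contains $[s,t]$;
\item[(b)] $z$ is the right endpoint of $I$ and the left endpoint of $J$, while $s\in I_0$ and $t\in J_1$.
\end{itemize}
In particular, $I_1\cup J_0\subset[s,t]$, and $d_\Delta(s,t)\le\Delta(I)+\Delta(J)$ for every $\Delta$.
\end{lma}

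\begin{proof}
If $(s,t)$ contains an integer, call it $z$. Otherwise let $z$ be the midpoint of the smallest dyadic interval containing $[s,t]$; minimality forces $s<z<t$. In both cases $s$ lies in some dyadic interval with right endpoint $z$. Let $I$ be the smallest one. Then $s\notin I_1$, so $s\in I_0$. Choose $J$ symmetrically.
\end{proof}

\subsection{Bi-Lipschitz Equivalence}\label{s:BL}
The following criterion contains both (A) and (B).

\begin{prop}\label{P:model}
Let $p\in(1,\infty]$ and $\sigma:=2^{-1/p}$. Suppose $\Gamma$ is $C$-bounded turning and has a parametrization satisfying \eqref{E:V}. Then $\Gamma$ is $L$-bi-Lipschitz equivalent to a member of $\mcS_\sigma$, where
\[
  L:=4\,CK\max\{\diam(\Gamma),\diam(\Gamma)^{-1}\}\,.
\]
\end{prop}

\begin{proof}
Take $\varphi$ and $v$ from Proposition~\ref{P:bisect}, and extend $v$ periodically to all dyadic intervals. Dividing the metric by $V:=v[0,1]$, which affects neither $C$ nor $K$, we arrange that $v[0,1]=1$.

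Note that $2\sigma>1$. For $I$ of generation $n$, define $\Delta(I)$ by requiring that
\[
  2^n\Delta(I)\ \text{ is the largest integer power of $2\sigma$ not exceeding }\ 2^nv(I)\,.
\]
By \eqref{E:ratio}, passing from $I$ to a child multiplies $2^nv(I)$ by a factor in $[1,2\sigma]$, the same for both children. So the rounded value is multiplied by $1$ or by $2\sigma$, which says that $\Delta(I_0)=\Delta(I_1)\in\{\frac12\Delta(I),\sigma\Delta(I)\}$. Also $\Delta(\Sone)=1$ and $\Delta\le v\le2\Delta$, whence
\begin{equation}\label{E:compare}
  \tfrac12\diam(\varphi(I))\le\Delta(I)\le K\diam(\varphi(I))\,.
\end{equation}
The right-hand side tends to zero uniformly as $n\to\infty$. Thus $\Delta$ is a dyadic diameter function with parameter $\sigma$. Let $d:=d_\Delta$.

From \eqref{E:Lip} and \eqref{E:compare} we get $|\varphi(s)-\varphi(t)|\le2\,d(s,t)$. Conversely, by \eqref{E:BT}, any two distinct points of $\Sone$ are represented by numbers $s<t<s+1$ with $\diam(\varphi[s,t])\le C|\varphi(s)-\varphi(t)|$. For $I,J$ as in Lemma~\ref{L:two},
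\begin{align*}
  d(s,t)&\le\Delta(I)+\Delta(J)\le2\Delta(I_1)+2\Delta(J_0)\\
        &\le4K\diam(\varphi[s,t])\le4\,CK\,|\varphi(s)-\varphi(t)|\,.
\end{align*}
In the original metric, therefore, $\varphi\colon(\Sone,d)\to\Gamma$ multiplies distances by factors between $V/(4CK)$ and $2V$. Since $\diam(\Gamma)\le V\le K\diam(\Gamma)$, it is $L$-bi-Lipschitz.
\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

\subsection{Proof of (A)}\label{s:A}
Apply Proposition~\ref{P:model} with $p=\infty$ and $K=1$. \qed

\subsection{Proof of (B)}\label{s:B}
Put $p:=\log2/\log(1/\sigma)$. The hypothesis on $\sigma$ says that $1\le\alpha<p<\infty$. Pick $q\in(\alpha,p)$ and $H$ for which $\Gamma$ satisfies \eqref{E:dim}. As $\Gamma$ is bounded turning, Lemma~\ref{L:dimvar} gives \eqref{E:V}. Now Proposition~\ref{P:model} applies, with the constant $K$ of that lemma. \qed

\subsection{Planar Quasicircles}\label{s:C}
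We prove one result for each direction of (C).

\begin{prop}\label{P:plane}
If $1/2<\sigma<1/\sqrt2$, then each $(\Sone,d_\Delta)$ in $\mcS_\sigma$ admits a bi-Lipschitz embedding into the plane.
\end{prop}

\begin{proof}
Define $\theta\in(0,\pi/4)$ by $\cos\theta=1/(2\sigma)$, and put $c:=\cos2\theta>0$. Let $T\subset\Cplx$ be the closed isosceles triangle with vertices $0$, $1$ and $w:=\sigma e^{i\theta}$. It has base angles $\theta$ and diameter one. We use two pairs $(g_0,g_1)$ of similarities:
\begin{align*}
  &\text{the \emph{flat} pair, of ratio $1/2$:} & g_0(\zeta)&:=\zeta/2\,, & g_1(\zeta)&:=(1+\zeta)/2\,;\\
  &\text{the \emph{bent} pair, of ratio $\sigma$:} & g_0(\zeta)&:=w\bar\zeta\,, & g_1(\zeta)&:=w+(1-w)\bar\zeta\,.
\end{align*}
For either pair, $g_0(0)=0$, $g_1(1)=1$, and $g_0(1)=g_1(0)=:m$ lies on the line $\re\zeta=1/2$. The triangle $g_0(T)$ has vertices $0,1/2,w/2$ in the flat case and $0,w,\sigma^2$ in the bent case, and $g_1(T)$ is its mirror image in that line. So both lie in $T$. See Figure~\ref{f:pairs}.

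\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
  \draw (0,0)--(1,0)--(0.5,0.35)--cycle;
  \filldraw[fill=gray!25] (0,0)--(0.5,0)--(0.25,0.175)--cycle;
  \filldraw[fill=gray!25] (0.5,0)--(1,0)--(0.75,0.175)--cycle;
  \node[below] at (0,0) {$\scriptstyle 0$};
  \node[below] at (0.5,0) {$\scriptstyle m$};
  \node[below] at (1,0) {$\scriptstyle 1$};
  \node[above] at (0.5,0.35) {$\scriptstyle w$};
  \node at (0.25,0.06) {$\scriptstyle g_0(T)$};
  \node at (0.75,0.06) {$\scriptstyle g_1(T)$};
  \begin{scope}[shift={(1.2,0)}]
    \draw (0,0)--(1,0)--(0.5,0.35)--cycle;
    \filldraw[fill=gray!25] (0,0)--(0.5,0.35)--(0.3725,0)--cycle;
    \filldraw[fill=gray!25] (1,0)--(0.5,0.35)--(0.6275,0)--cycle;
    \node[below] at (0,0) {$\scriptstyle 0$};
    \node[below] at (0.3725,0) {$\scriptstyle \sigma^2$};
    \node[below] at (1,0) {$\scriptstyle 1$};
    \node[above] at (0.5,0.35) {$\scriptstyle m=w$};
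    \node at (0.27,0.07) {$\scriptstyle g_0(T)$};
    \node at (0.73,0.07) {$\scriptstyle g_1(T)$};
  \end{scope}
\end{tikzpicture}
\caption{The flat pair and the bent pair.}
\label{f:pairs}
\end{figure}

Let $\zeta_0\in g_0(T)$ and $\zeta_1\in g_1(T)$. The two sides of $g_0(T)$ at $m$ make angles $0$ and $\theta$ (flat case), or $\theta$ and $2\theta$ (bent case), with the leftward horizontal direction. Hence $1/2-\re\zeta_0\ge c\,|\zeta_0-m|$, and by symmetry $\re\zeta_1-1/2\ge c\,|\zeta_1-m|$. It follows that
\begin{gather}
  |\zeta_0-\zeta_1|\ge c\,\bigl(|\zeta_0-m|+|\zeta_1-m|\bigr)\,,\label{E:angle}\\
  |\zeta_0-1|\ge1/2\quad\text{and}\quad|\zeta_1|\ge1/2\,.\label{E:far}
\end{gather}

Now attach to each dyadic interval $I\subset\R$ a similarity $G_I$ of ratio $\Delta(I)$. Start with $G_{[k,k+1]}(\zeta):=\zeta+k$. Then set $G_{I_j}:=G_I\circ g_j$ for $j=0,1$, using the flat pair if $\Delta(I_0)=\frac12\Delta(I)$ and the bent pair otherwise. The triangle $G_I(T)$ has diameter $\Delta(I)$ and contains the triangles of both children of $I$.

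Given $t\in\R$, take nested dyadic intervals containing $t$, one from each generation, and let $f(t)$ be the unique point common to their triangles. There are two such sequences only when $t$ is an integer or the midpoint of a dyadic interval $P$. Since $g_0$ fixes $0$ and $g_1$ fixes $1$, both sequences then give the same point, namely $t$ or $G_P(m)$ respectively. So $f\colon\R\to\Cplx$ is well defined and $f(t+1)=f(t)+1$. Also, $f(I)\subset G_I(T)$, and $f$ sends the left and right endpoints of $I$ to $G_I(0)$ and $G_I(1)$.

With $d:=d_\Delta$, we claim that
\begin{equation}\label{E:lower}
  |f(s)-f(t)|\ge(c/2)\,d(s,t)\quad\text{for all real } s<t\,.
\end{equation}
If $(s,t)$ contains two integers, then $\re f(t)-\re f(s)\ge1\ge d(s,t)$. Otherwise take $z,I,J$ from Lemma~\ref{L:two}. By part (a) of that lemma, one similarity carries some $\zeta_0\in g_0(T)$, the point $m$, and some $\zeta_1\in g_1(T)$ to $f(s)$, $f(z)$ and $f(t)$. Indeed, we can use $G_P$ if $z$ is the midpoint of $P\supset[s,t]$, and $\zeta\mapsto2\zeta+z-1$ with the flat pair if $z$ is an integer. So \eqref{E:angle} gives
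\[
  |f(s)-f(t)|\ge c\,\bigl(|f(s)-f(z)|+|f(t)-f(z)|\bigr)\,.
\]
By part (b), $f(z)=G_I(1)=G_J(0)$, while $f(s)\in G_{I_0}(T)$ and $f(t)\in G_{J_1}(T)$. So \eqref{E:far} gives $|f(s)-f(z)|\ge\Delta(I)/2$ and $|f(t)-f(z)|\ge\Delta(J)/2$. As $\Delta(I)+\Delta(J)\ge d(s,t)$, the claim follows.

Finally, $E(\zeta):=e^{2\pi i\zeta}$ induces a diffeomorphism of $\Cplx/\Z$ onto $\Cplx\setminus\{0\}$, which is bi-Lipschitz on compact sets. Thus there is an absolute constant $\kappa>0$ such that
\[
  \kappa\,\min_{k\in\Z}|\zeta-\zeta'-k|\le|E(\zeta)-E(\zeta')|\le2\pi\,|\zeta-\zeta'|
\]
on the strip $0\le\im\zeta\le1$, and this strip contains $f(\R)$. The map $F:=E\circ f$ is $1$-periodic with $\diam(F(I))\le2\pi\Delta(I)$. By \eqref{E:Lip} and \eqref{E:lower},
\[
  2\pi\,d(s,t)\ge|F(s)-F(t)|\ge\kappa\,\min_{k\in\Z}|f(s)-f(t+k)|\ge(\kappa c/2)\,d(s,t)\,.\qedhere
\]
\end{proof}

The next fact is well known; see \cite[Lemma~4.1]{Roh01} and \cite[Theorem~5.2]{Luu98}. It is quoted in \cite{HM12}, and we include the usual porosity argument for completeness.

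\begin{lma}\label{L:porous}
A $C$-bounded turning Jordan curve $\Gamma\subset\Cplx$ has $\dimA(\Gamma)<2$.
\end{lma}

\begin{proof}
Fix an integer $N>10C+8$. We claim that whenever a square $Q$ is cut into $N^2$ equal squares, one of these misses $\Gamma$. Suppose not, and scale so that the small squares have side one. Let $y_0,y_1,\dots,y_{4N}=y_0$ be the successive grid points on $\partial Q$. Choose points $x_j\in\Gamma$ with $|x_j-y_j|\le2$ and $x_{4N}=x_0$, and a point $a\in\Gamma$ within distance $2$ of the center of $Q$.

By \eqref{E:BT}, a path in $\Gamma$ of diameter at most $5C$ joins $x_j$ to $x_{j+1}$. This path and the segment $[y_j,y_{j+1}]$ both lie in the closed disk of radius $5C+2$ about $y_j$. That disk misses $a$, because $|a-y_j|\ge N/2-2>5C+2$. So the paths form a loop that is linearly homotopic to $\partial Q$ in $\Cplx\setminus\{a\}$, and hence winds once around $a$. This is impossible, since the loop lies in the contractible set $\Gamma\setminus\{a\}$.

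Iterating the claim, we cover the part of $\Gamma$ in any square of side $D$ by at most $(N^2-1)^k$ squares of side $N^{-k}D$, for each $k$. Therefore $\dimA(\Gamma)\le\log(N^2-1)/\log N<2$.
\end{proof}

\begin{proof}[Proof of {\rm(C)}]
If $\Gamma$ is bi-Lipschitz equivalent to a planar quasicircle, then $\dimA(\Gamma)<2$ by Ahlfors' theorem and Lemma~\ref{L:porous}. Conversely, let $\Gamma$ be a metric quasicircle with $\alpha:=\dimA(\Gamma)<2$, and pick $\sigma\in(2^{-1/\alpha},2^{-1/2})$. By (B) and Proposition~\ref{P:plane}, $\Gamma$ is bi-Lipschitz equivalent to a Jordan curve in the plane. That curve inherits the bounded turning property from $\Gamma$, so it is a planar quasicircle by Ahlfors' theorem.
\end{proof}

\end{document}
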